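\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\erf}{erf}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\title{Higher Rank ABJM Wilson Loops at Finite Chern--Simons Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the expectation values of $1/6$ supersymmetric Wilson loops of ABJM theory in representations with columns of length of order $N$, at fixed level $k$ and to all orders in $1/N$. For the $m$-antisymmetric representation and $k>2$, the answer is a hyperbolic umbilic integral divided by an Airy function, with relative error $O(e^{-c\sqrt N})$. The backreaction of the loop changes the coefficient of $N^{3/2}$, and the known probe D6-brane result is recovered only as $k\to\infty$. The derivation covers every Young diagram with fewer than $k/2$ columns of well separated lengths.
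\end{abstract}

\section{Introduction}

A Wilson loop measures the response of a gauge theory to a heavy charge, and its representation controls how strongly the theory is disturbed. In holography, a loop in a small representation is described by a string. When the number of boxes is of order $N$ the string is replaced by a brane, which may or may not be light enough to count as a probe.

In ABJM theory \cite{ABJM} this question can be settled exactly, because localization reduces the supersymmetric circular loops \cite{DPY,CWRSY} to a matrix integral \cite{KWY}. The $1/N$ expansion of the partition function sums to an Airy function \cite{FHM,MP}. Similar formulas for $1/6$ supersymmetric winding loops were obtained in \cite{KMSS}, corrected numerically in \cite{Okuyama}, and recently derived together with their instanton corrections in \cite{BKT}. General insertions were written as Fredholm determinants in \cite{HHMO}, and the $1/2$ supersymmetric loops in higher representations were studied in \cite{HHMO,HO}. In all these large $N$ results the representation stays fixed.

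Representations of rank $m=fN$ were considered by Cookmeyer, Liu and Pando Zayas \cite{CLP}, whose work remains, to our knowledge, the best available result for these loops. For the antisymmetric representation they found the exponent $\pi N\sqrt{2\lambda}\,f(1-f)$, with $\lambda=N/k$, in agreement with the D6-brane of \cite{DPY}, along with a logarithmic correction. They kept the eigenvalue distribution undeformed, and expected the result to hold also in the M-theory limit of fixed $k$. In ${\cal N}=4$ SYM the deformation first matters at subleading order \cite{Gordon,CMZ}. Here, however, the exponent of the loop is of order $N^{3/2}/\sqrt k$ and the free energy is of order $\sqrt k\,N^{3/2}$, so at fixed $k$ they are comparable.

In this paper we include the backreaction in full. With $\kappa=\sqrt{k/2}$ and $N_\pm=N-m+(1\pm1/\kappa)^2m$, the leading exponent of the antisymmetric loop turns out to be
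\begin{equation}\label{lead}
\mathcal F_{3/2}=\frac\pi3\Big[2\kappa N^{3/2}-(\kappa-1)N_+^{3/2}-(\kappa+1)N_-^{3/2}\Big].
\end{equation}
This differs from the probe value for every finite $k>2$. All power corrections are summed in the closed formula \eqref{main}, and \eqref{general} is its extension to several columns. Our tool is an exact factorization of the generating function, of the type known for Toeplitz determinants \cite{BO}. We derive it by the Riemann--Hilbert method of opening lenses \cite{DZ,Deift}. A different Baxter equation, for the undeformed Fermi gas, underlies \cite{BKT}. Determinants with several fugacities and their Airy-type transforms appeared for mirror curves in \cite{CGM}.

Section~\ref{sec:setup} sets up the matrix model and derives the factorization. Section~\ref{sec:cols} takes the large $N$ limit for a general diagram, and section~\ref{sec:Am} works out the antisymmetric representation. We conclude in section~\ref{sec:concl}. Two estimates are proved in appendices~\ref{app:ends} and~\ref{app:tau}.

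\section{Wilson loops in ABJM theory}\label{sec:setup}

After use of the Cauchy identity, the partition function of the $U(N)_k\times U(N)_{-k}$ theory on $S^3$ reads
\begin{equation}\label{Z}
Z(N)=\frac1{N!^2}\int\prod_{i=1}^N\frac{d\mu_i\,d\nu_i}{(2\pi)^2}\,e^{\frac{ik}{4\pi}(\mu_i^2-\nu_i^2)}
\bigg(\det_{i,j}\frac1{2\cosh\frac{\mu_i-\nu_j}2}\bigg)^2 .
\end{equation}
The oscillatory integrals are defined with a Gaussian regulator that is removed at the end. The $1/6$ supersymmetric loop is $W^\cR_{1/6}=\langle\Tr_\cR e^\mu\rangle/\dim\cR$. We allow real $k>0$.

Let $\cR$ have $\ell$ columns, of lengths $m_1\ge\dots\ge m_\ell$. As in \cite{HK,CLP} we work with a generating function, but we also sum over $N$:
\begin{equation}
F(y)=z\prod_{a=1}^\ell(1+t_ae^y),\qquad
\Xi[F]=\sum_{N\ge0}Z(N)\Big\langle\prod_{i=1}^NF(\mu_i)\Big\rangle .
\end{equation}
The dual Jacobi--Trudi identity gives
\begin{equation}\label{coef}
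Z(N)\langle\Tr_\cR e^\mu\rangle=\oint\frac{dz}{2\pi i\,z^{N+1}}\prod_a\oint\frac{dt_a}{2\pi i\,t_a^{m_a+1}}\prod_{a<b}\Big(1-\frac{t_b}{t_a}\Big)\,\Xi[F].
\end{equation}
We assume $\ell<k/2$ throughout. This is the convergence condition of the matrix model, since the insertion $\sum_ie^{\ell\mu_i}$ is singular at $k=2\ell$ \cite{Okuyama,BKT}. In particular, the symmetric representation with $m\propto N$ and $k$ fixed lies outside the domain of convergence.

\subsection{A difference equation}

Write $y=u+ih$ and call $h$ the height. By a contour we mean a Lipschitz graph $h(u)$ with finite limits at $u=\pm\infty$, oriented by increasing $u$. Take two contours $\gamma_1,\gamma_2$ at positive distance on the cylinder $y\sim y+2\pi i$, and weights $w_1,w_2$ that are holomorphic and exponentially decaying near them. Define
\begin{equation}
\tau[w_1,w_2]=\sum_{n\ge0}\frac1{n!^2}\prod_{i=1}^n\int_{\gamma_1}\!\frac{w_1(y_i)dy_i}{2\pi i}\int_{\gamma_2}\!\frac{w_2(\tilde y_i)d\tilde y_i}{2\pi i}
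\bigg(\det_{i,j}\frac1{2\sinh\frac{y_i-\tilde y_j}2}\bigg)^2 .
\end{equation}
This is the Fredholm determinant $\det(1+KK^T)$ of a Hilbert--Schmidt operator $K$, so that
\begin{equation}\label{HS}
|\tau-1|\le e^{\|K\|^2}-1,\qquad
\|K\|^2=\frac1{4\pi^2}\int_{\gamma_1}\!\int_{\gamma_2}\frac{|w_1(y)w_2(\tilde y)|\,|dy|\,|d\tilde y|}{\big|2\sinh\frac{y-\tilde y}2\big|^2}.
\end{equation}

In the variable $e^y$ the kernel is integrable, and we use the following standard result \cite{IIKS,Deift}. If $\tau\ne0$, there is a bounded $2\times2$ matrix $Y$ on the cylinder, holomorphic off the contours and with $\det Y=1$, whose upper and lower boundary values obey
\begin{equation}\label{RHP}
Y_+=Y_-\begin{pmatrix}1&w_1\\0&1\end{pmatrix}\ \text{on }\gamma_1,\qquad
Y_+=Y_-\begin{pmatrix}1&0\\w_2&1\end{pmatrix}\ \text{on }\gamma_2 .
\end{equation}
It is unique up to a constant left factor, it has limits at both ends of the cylinder, and
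\begin{equation}\label{var}
\delta\ln\tau=\int_{\gamma_1}\frac{dy}{2\pi i}\,\delta w_1\,(Y^{-1}Y')_{21}+\int_{\gamma_2}\frac{dy}{2\pi i}\,\delta w_2\,(Y^{-1}Y')_{12}.
\end{equation}

Setting $y=\mu$ and $\tilde y=\nu+i\pi$ in \eqref{Z} shows that
\begin{equation}
\Xi[F]=\tau[w_1,w_2],\qquad w_1=F(y)\,e^{\frac{ik}{4\pi}y^2},\qquad w_2=e^{-\frac{ik}{4\pi}(y-i\pi)^2}.
\end{equation}
To specify the contours, fix a small $\eta$ with $0<\eta<\frac\pi2(1-2\ell/k)$. While the regulator is present we bend the contours, keeping $\gamma_2$ between $\gamma_1$ and $\gamma_1+2\pi i$. We give $\gamma_1$ the heights $\pm(\pi-2\eta)$ and $\gamma_2$ the heights $\pi\mp\eta$ at $u=\pm\infty$. No pole is crossed, and both weights now decay, so the regulator can be dropped. It follows that $\Xi$ is entire in $z$ and the $t_a$.

Let $\phi$ be the first column of $Y$ between $\gamma_2-2\pi i$ and $\gamma_2$. Let $\chi$ be the second column between $\gamma_1$ and $\gamma_1+2\pi i$. The jumps \eqref{RHP} become
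\begin{equation}\label{phichi}
\chi(y)-\chi(y+2\pi i)=w_1(y)\phi(y),\qquad \phi(y-2\pi i)-\phi(y)=w_2(y)\chi(y),
\end{equation}
and these relations continue $\phi$ and $\chi$ to entire functions. Eliminating $\chi$, we find that $\psi=e^{i\pi k/8+iky^2/8\pi}\phi$ satisfies
\begin{equation}\label{baxter}
\psi(y+2\pi i)+\psi(y-2\pi i)=e^{-i\pi k/2}\,V(y)\,\psi(y),\qquad V=2\cosh\frac{ky}2+e^{i\pi k/4}F .
\end{equation}
The condition $\det Y=1$ and the variation \eqref{var} turn into
\begin{equation}\label{varpsi}
\det\big(\psi(y),\psi(y-2\pi i)\big)=1,\qquad
\delta\ln\Xi=e^{-i\pi k/2}\int_{\gamma_1}\frac{dy}{2\pi i}\,\delta V\det(\psi,\psi').
\end{equation}

\subsection{An exact factorization}

Let $D$ be the strip between two contours $\Gamma_\dn$ and $\Gamma_\up$, with heights $\pm\pi-\eta$ and $\pm\pi+\eta$ at $u=\pm\infty$. We require $\Gamma_\up$ to lie between $\Gamma_\dn$ and $\Gamma_\dn+2\pi i$, and we write $D'$ for the strip between $\Gamma_\up$ and $\Gamma_\dn+2\pi i$. Call $D$ \emph{admissible} if $V$ has no zero on its closure and $\ln V$ has a branch there with $\ln V\mp ky/2\to0$ as $u\to\pm\infty$. In that case put $L=\ln V-i\pi k/2$, and let $\Gamma$ be any contour in $D$.

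For $q$ holomorphic on $D$, let $\Phi_q$ solve $\Phi_q(y+2\pi i)-\Phi_q(y)=q(y)$, with $\Phi_q$ holomorphic and of polynomial growth on the three strips $D$, $D'$ and $D+2\pi i$ joined together. By Liouville's theorem it is unique up to a constant. If $q$ decays at $u=+\infty$ and grows at most polynomially at $u=-\infty$, it is the continuation from above $\Gamma$ of
\begin{equation}\label{cauchy}
\Phi_q(y)=-\int_\Gamma\frac{d\tilde y}{2\pi i}\,\frac{q(\tilde y)}{1-e^{y-\tilde y}} .
\end{equation}
For $q=L$ one first subtracts $k(y-i\pi)/2$, whose solution is a polynomial. Applying Liouville's theorem at each end, we see that $\Phi\equiv\Phi_L$ behaves as
\begin{equation}\label{Phiasy}
\Phi=-\frac{ik}{8\pi}(y-2\pi i)^2+O(1)\quad(u\to+\infty),\qquad \Phi=\frac{ik}{8\pi}y^2+O(1)\quad(u\to-\infty).
\end{equation}

Next define
\begin{equation}
\Lambda q=i\pi\big[\Phi_q(y)+\Phi_q(y+2\pi i)\big]',\qquad E=e^{\Phi(y)+\Phi(y+2\pi i)} .
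\end{equation}
On decaying functions, $\Lambda q$ is the principal value of $\frac12\int_\Gamma\coth\frac{y-\tilde y}2\,q'(\tilde y)d\tilde y$, so $\Lambda$ is symmetric. On the real line it multiplies $e^{i\xi y}$ by $\pi\xi\coth\pi\xi$. With the fixed reference function $L_0=\frac k2y\erf y-i\pi k/2$ we set
\begin{equation}\label{S}
S=\frac1{4\pi^2}\int_\Gamma(L-L_0)\,\Lambda(L+L_0)\,dy,\qquad
\delta S=\frac1{2\pi^2}\int_\Gamma\delta L\,\Lambda L\,dy=-\int_\Gamma\frac{dy}{2\pi i}\,\delta L\,\frac{E'}E .
\end{equation}

We now assemble $\psi$ into a new matrix $U=(U_1,U_2)$ on the cylinder:
\begin{equation}\label{U}
U_1=\begin{cases}e^{-\Phi(y+2\pi i)}\psi(y+2\pi i),&y\in D,\\ e^{-\Phi(y)}\psi(y),&y\in D',\end{cases}
\qquad U_2=e^{\Phi(y)}\psi(y-2\pi i).
\end{equation}
By \eqref{baxter} and \eqref{varpsi}, $\det U=1$, and $U$ has the jumps \eqref{RHP} with weight $-E$ on $\Gamma_\dn$ and weight $1/E$ on $\Gamma_\up$. These weights decay by \eqref{Phiasy}. Appendix~\ref{app:ends} shows that $U$ is bounded. Hence $U$ is the matrix associated with $\tau[-E,1/E]$ whenever this determinant is nonzero.

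On $D$, equation \eqref{baxter} reads $\psi=e^{-\Phi(y+2\pi i)}(EU_1+U_2)$. Insert this in \eqref{varpsi} and write $M=U^{-1}U'$. The result is
\begin{equation}\label{step1}
\delta\ln\Xi=\int_\Gamma\frac{dy}{2\pi i}\,\delta L\Big[-\frac{E'}E+EM_{21}-E^{-1}M_{12}-2M_{11}\Big].
\end{equation}
The contour may be moved within $D$, because the bound on $\eta$ makes $\delta L\,E^{\pm1}$ decay there. The first term is $\delta S$.

To treat the last term, note that $M_{11}$ jumps by $E^{-1}M_{12}$ on $\Gamma_\up$ and by $EM_{21}$ on $\Gamma_\dn$, and that it vanishes at the ends. Cauchy's theorem for $\delta\Phi\,M_{11}$ between $\Gamma$ and $\Gamma+2\pi i$ therefore gives
\begin{equation}
\int_\Gamma\delta L\,M_{11}\,dy=\int_{\Gamma_\up}\delta\Phi(y)\,E^{-1}M_{12}\,dy+\int_{\Gamma_\dn}\delta\Phi(y+2\pi i)\,EM_{21}\,dy .
\end{equation}
Move the second term of \eqref{step1} to $\Gamma_\dn$ and the third to $\Gamma_\up$, and use
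\[
\delta\ln E=2\delta\Phi(y)+\delta L=2\delta\Phi(y+2\pi i)-\delta L .
\]
The last three terms of \eqref{step1} then add up to
\[
\int_{\Gamma_\dn}\frac{dy}{2\pi i}\,\delta(-E)\,M_{21}+\int_{\Gamma_\up}\frac{dy}{2\pi i}\,\delta(1/E)\,M_{12},
\]
which by \eqref{var} is $\delta\ln\tau[-E,1/E]$.

The logarithmic derivatives thus agree wherever both determinants are nonzero. Neither determinant vanishes identically in the family used below, since $\Xi=1$ at $z=0$ and the second one is close to $1$ in \eqref{taubounds}. By analyticity we obtain the exact formula
\begin{equation}\label{exact}
\Xi[F]=\cN\,e^{S}\,\tau[-E,1/E].
\end{equation}
The constant $\cN\ne0$ does not change when $z$, the $t_a$ and the admissible strip are varied continuously. It will cancel from the Wilson loop.

\section{Representations with long columns}\label{sec:cols}

Put $m_0=N$ and $m_{\ell+1}=0$. Fix $k$, $\ell$ and $\epsilon>0$, and consider diagrams with
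\begin{equation}\label{sep}
m_j-m_{j+1}\ge\epsilon N,\qquad 0\le j\le\ell .
\end{equation}
The case $\ell=0$ is the partition function. Below, $c>0$ and the constants implied by $O$, $\lesssim$ and $\asymp$ depend only on $k$, $\ell$ and $\epsilon$.

\subsection{Grand potential}

Introduce slopes $s_j$ and points $y_j=u_j+i\theta_j$, for $0\le j\le\ell+1$, by
\begin{equation}
\begin{gathered}
s_0=\tfrac k2,\qquad s_1=\dots=s_\ell=1,\qquad s_{\ell+1}=\tfrac k2-\ell,\\
e^{i\pi k/4}z=e^{-s_0y_0},\qquad t_a=e^{-y_a},\qquad \textstyle\sum_js_jy_j=0 .
\end{gathered}
\end{equation}
We will need bounded $\theta_j$ and gaps $u_{j+1}-u_j\asymp\sqrt N$. In this range we compare $V$ with
\begin{equation}
V_0=\prod_j2\cosh\frac{s_j(y-y_j)}2=e^{-ky/2}\prod_j\big(1+e^{s_j(y-y_j)}\big).
\end{equation}
Away from its zeros, $V_0$ has size $e^{\sigma(u)}$, where
\begin{equation}
\sigma(u)=\tfrac12\sum_js_j|u-u_j|\asymp\sqrt N+|u| .
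\end{equation}

The terms in the expansion of $V_0$ are labelled by subsets of $\{0,\dots,\ell+1\}$. The function $V$ is the sum of some of these terms, including all those labelled by initial segments. Any other subset contains some $j$ and omits some $i<j$. Its term is smaller than $e^{\sigma(u)}$ by a factor $O\big(e^{-s_j(u_j-u)_+-s_i(u-u_i)_+}\big)$. Consequently
\begin{equation}\label{VV0}
V/V_0=1+O\big(e^{-c(\sqrt N+|u|)}\big)
\end{equation}
at bounded height and at distance $\gtrsim N^{-1/2}$ from the zeros $y_j+(2n+1)i\pi/s_j$ of $V_0$. A strip that keeps this distance and passes between $y_j-i\pi/s_j$ and $y_j+i\pi/s_j$ for every $j$ is therefore admissible.

These strips all have the same constant $\cN$, for every $\ell$. Indeed, if $e^{i\pi k/4}z>0$ and $t_a\ge0$, then $V$ is positive on the real axis. The strip can follow that axis until all zeros have been passed. This connects real $y_j$ to $t_a=0$, and the $\theta_j$ can afterwards be turned on continuously.

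By \eqref{S} and \eqref{VV0}, replacing $V$ with $V_0$ changes $S$ by $O(e^{-c\sqrt N})$. Take the $y_j$ real at first, and move $\Gamma$ to the real axis. We have
\[
\int e^{-i\xi y}(\ln V_0)''dy=\sum_j\frac{\pi\xi\,e^{-i\xi y_j}}{\sinh(\pi\xi/s_j)},\qquad
\int\Big(\ln V_0-\frac k2|y|\Big)dy=\sum_j\Big(\frac{s_jy_j^2}2+\frac{\pi^2}{6s_j}\Big).
\]
Up to a constant that depends only on $k$, Parseval's formula then gives
\begin{equation}\label{parseval}
S=\frac18\sum_{i,j}\int_{\mathbb R+i0}\frac{e^{i\xi(y_j-y_i)}\coth(\pi\xi)\,d\xi}{\xi\sinh\frac{\pi\xi}{s_i}\sinh\frac{\pi\xi}{s_j}}
-\frac{ik}{4\pi}\sum_j\Big(\frac{s_jy_j^2}2+\frac{\pi^2}{6s_j}\Big).
\end{equation}
The singularity at $\xi=0$ arises as a finite part. The summed integrand is even and has no residue there, so the contour may pass above it.

Each diagonal term equals $A(2s_j)/2$, where
\begin{equation}
A(k)=\frac14\int_{\mathbb R+i0}\frac{\coth(kx/2)}{x\sinh^2x}\,dx=\frac{2\zeta(3)}{\pi^2k}-\frac k{12}-\frac{\pi^2k^3}{4320}+\cdots .
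\end{equation}
This is the expansion of the constant map function \cite{MP,Hanada}, although we use only the integral as a definition.

For $y_j>y_i$ we push the contour up, and the term is exponentially small. For $y=y_i-y_j>0$ we push it down, and the pole at $\xi=0$ contributes
\[
\frac{s_is_j}{24\pi^2}\,y^3-\frac{s_is_j}{12}\,y+\frac1{24}\Big(\frac{s_i}{s_j}+\frac{s_j}{s_i}\Big)y .
\]
All other poles lie on the imaginary axis, so the shifted contours can be bent into wedges of slope $\pm1$. The remainders are then holomorphic in the $y_j$, and they are $O(e^{-c\sqrt N})$ for bounded $\theta_j$ as well.

Finally we use the identities
\[
k\sum_js_jy_j^2=\sum_{i<j}s_is_j(y_j-y_i)^2,\qquad k\sum_j\frac1{s_j}=\ell+2+\sum_{i<j}\Big(\frac{s_i}{s_j}+\frac{s_j}{s_i}\Big).
\]
After absorbing a function of $k$ into $\cN$, we obtain $S=J+O(e^{-c\sqrt N})$ with
\begin{equation}\label{J}
J=\sum_{i<j}\bigg[\frac{s_is_j}{24\pi^2}\,x_{ij}^3+\frac1{24}\Big(s_is_j+\frac{s_i}{s_j}+\frac{s_j}{s_i}\Big)x_{ij}\bigg]+\frac12\sum_jA(2s_j)-\frac{i\pi\ell}{24},
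\end{equation}
where $x_{ij}=y_j-y_i-i\pi$. Including the powers of $z$ and $t_a$ in \eqref{coef}, the exponent to be integrated is
\begin{equation}\label{G}
\cG=J+\sum_{j=0}^\ell s_jm_jy_j+\frac{i\pi kN}4 .
\end{equation}

\subsection{Eigenvalue distribution}

We choose the radii in \eqref{coef} by extremizing the part of $\cG$ of order $N^{3/2}$. This part is $J_3(u)+\sum s_jm_ju_j$, with
\[
J_3=\frac1{24\pi^2}\sum_{i<j}s_is_j(u_j-u_i)^3 .
\]
The derivative $\partial J_3/\partial u_j$ equals $s_j/2\pi^2$ times a fixed primitive of $\sigma$, evaluated at $u_j$. Subject to $\sum s_ju_j=0$, the conditions are therefore
\begin{equation}\label{saddle}
\frac1{2\pi^2}\int_{u_j}^{u_{\ell+1}}\sigma(u)\,du=m_j,\qquad 0\le j\le\ell .
\end{equation}
Thus $\sigma/2\pi^2$ on $[u_0,u_{\ell+1}]$ plays the role of the eigenvalue density. For $\ell=0$ it is the uniform density of \cite{HKPT} that was used in \cite{CLP}. Each column adds a corner, since $\sigma$ has slope $j$ between $u_j$ and $u_{j+1}$.

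With $\sigma_j=\sigma(u_j)$, the conditions \eqref{saddle} become $\sigma_1=\sigma_0$ and, for $1\le j\le\ell$,
\begin{equation}
u_1-u_0=\frac{2\pi^2(N-m_1)}{\sigma_0},\qquad
\sigma_{j+1}^2=\sigma_j^2+4\pi^2j\,(m_j-m_{j+1}),\qquad
u_{j+1}-u_j=\frac{\sigma_{j+1}-\sigma_j}j .
\end{equation}
The remaining unknown $\sigma_0$ is fixed by the identity $\sigma_0+\sigma_{\ell+1}=\frac k2(u_{\ell+1}-u_0)$. As $\sigma_0$ runs from $0$ to $\infty$, the left side increases without bound and the right side decreases from $\infty$ to $0$. So there is exactly one solution. By homogeneity and \eqref{sep}, all its gaps are of order $\sqrt N$, as assumed above.

\subsection{Large $N$ saddle point}

At these radii, the dependence of $\cG$ on the angles is
\begin{equation}\label{Q}
\cG=\text{const}-Q(\theta)+iP(\theta),\qquad Q=\frac1{8\pi^2}\sum_{i<j}s_is_j(u_j-u_i)(\theta_j-\theta_i-\pi)^2 .
\end{equation}
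Here $P$ is a real polynomial independent of $N$, because the terms of order $N\theta$ cancel by \eqref{saddle}. On the hyperplane $\sum s_j\theta_j=0$ the Hessian of $Q$ is positive and of order $\sqrt N$. The minimum $\theta^*$ of $Q$ is bounded.

The torus in \eqref{coef} is the quotient of this hyperplane by the shifts $\theta_j\to\theta_j+2\pi n_j/s_j$, with integers $n_j$ of sum zero. As fundamental domain we take the set $\mathcal V$ of points at which no shift lowers $Q$. It is bounded, and it contains a ball of fixed radius around $\theta^*$. We show in appendix~\ref{app:tau} that, after shrinking this ball by a fixed factor,
\begin{equation}\label{taubounds}
\tau[-E,1/E]=O(1)\ \text{ on }\mathcal V,\qquad \tau[-E,1/E]=1+O(e^{-c\sqrt N})\ \text{ on the ball}.
\end{equation}

Outside the ball, $Q$ exceeds its minimum by at least $c\sqrt N$. Moreover $t_b/t_a=O(e^{-c\sqrt N})$ for $a<b$. By \eqref{exact}, the integral \eqref{coef} therefore equals $\cN I_\cR$, where
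\begin{equation}\label{I}
I_\cR=\frac k2\int\prod_{j=0}^\ell\frac{dy_j}{2\pi i}\;e^{\cG}
\end{equation}
is taken along the full vertical lines $\mathrm{Re}\,y_j=u_j$, up to an error $O(e^{\max\mathrm{Re}\,\cG-c\sqrt N})$. Laplace's method applied to \eqref{Q} gives $|I_\cR|\asymp N^{-(\ell+1)/4}e^{\max\mathrm{Re}\,\cG}$. Hence the error is exponentially small relative to $I_\cR$ as well.

For $\ell=0$ we have $x_{01}=(4/k)\ln z$, and \eqref{I} is the familiar expression of \cite{FHM,MP},
\begin{equation}
I_\emptyset=e^{A(k)}C^{-1/3}\Ai\big[C^{-1/3}(N-B)\big],\qquad C=\frac2{\pi^2k},\qquad B=\frac k{24}+\frac1{3k}.
\end{equation}
Dividing by it removes $\cN$. We conclude that, uniformly over the diagrams \eqref{sep} with $\ell<k/2$ columns,
\begin{equation}\label{general}
\boxed{\;W^\cR_{1/6}=\frac1{\dim\cR}\,\frac{I_\cR}{I_\emptyset}\,\Big(1+O(e^{-c\sqrt N})\Big)\;}
\end{equation}
where $I_\cR$ is given by \eqref{J}, \eqref{G} and \eqref{I}. In particular,
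\[
\ln|\langle\Tr_\cR e^\mu\rangle|=\frac{\pi\sqrt{2k}}3N^{3/2}-2J_3(u)+O(\sqrt N),
\]
with $u$ the solution of \eqref{saddle}.

\section{Antisymmetric representation}\label{sec:Am}

We now take $\ell=1$, $k>2$ and $\epsilon\le f=m/N\le1-\epsilon$. With $\kappa=\sqrt{k/2}$, the slopes are $(\kappa^2,1,\kappa^2-1)$. The cubic part of \eqref{J} becomes a sum of two cubes under the substitution
\begin{equation}
y_1-y_0=i\pi+\frac2\kappa(X_--X_+),\qquad y_2-y_1=\frac{i\pi}2+\frac{2X_+}{\kappa-1}-\frac{2X_-}{\kappa+1}.
\end{equation}
The measure transforms as $\frac k2\,dy_0dy_1=\frac4\kappa\,dX_+dX_-$, and the exponent becomes
\begin{equation}
\cG=\sum_\pm\Big[\frac{C_\pm}3X_\pm^3-(N_\pm-B_\pm)X_\pm\Big]+\frac i\pi X_+X_-+i\Theta+A(k)+\mathcal A .
\end{equation}
The coefficients are
\begin{equation}
\begin{aligned}
N_\pm&=N-m+\Big(1\pm\frac1\kappa\Big)^2m,\qquad C_\pm=\frac4{\pi^2(\kappa\mp1)^2},\\
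B_\pm&=\frac{\kappa^2\mp2\kappa+5}{48}+\frac1{6\kappa(\kappa\mp1)}+\frac1{12\kappa^2(\kappa\mp1)^2},\\
\Theta&=\frac\pi4\Big[\Big(1+\frac1{\kappa^2}\Big)m-(\kappa^2-1)N\Big]+\frac{\pi(\kappa^2-1)(3\kappa^2-7)}{192}-\frac\pi{48\kappa^2},\\
\mathcal A&=\tfrac12\big[A(k-2)+A(2)-A(k)\big].
\end{aligned}
\end{equation}
Define, along vertical lines with $\mathrm{Re}\,X_\pm>0$,
\begin{equation}
H(n_+,n_-)=\int\frac{dX_+dX_-}{(2\pi i)^2}\exp\Big[\frac{C_+}3X_+^3+\frac{C_-}3X_-^3+\frac i\pi X_+X_--n_+X_+-n_-X_-\Big].
\end{equation}
Up to rescaling, this is the hyperbolic umbilic diffraction integral with real arguments \cite{DLMF}. Equation \eqref{general} now gives our main result,
\begin{equation}\label{main}
\boxed{\;W^{A_m}_{1/6}=\binom Nm^{-1}\frac4\kappa\,e^{\mathcal A+i\Theta}\,
\frac{H(N_+-B_+,\,N_--B_-)}{C^{-1/3}\Ai\big[C^{-1/3}(N-B)\big]}\,\Big(1+O(e^{-c\sqrt N})\Big).\;}
\end{equation}

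To expand it, put $X_\pm=x_\pm+i\xi_\pm$ with $x_\pm=\sqrt{N_\pm/C_\pm}$. The modulus of the integrand is a Gaussian centred at $\xi_\pm=-x_\mp/(2\pi C_\pm x_\pm)$, and Laplace's method yields
\begin{equation}\label{expand}
\ln\bigg|\binom NmW^{A_m}_{1/6}\bigg|=\mathcal F_{3/2}+\mathcal F_{1/2}+\frac14\ln\frac{(\kappa^2-1)^2N}{\kappa^6N_+N_-}+\mathcal A+O(N^{-1/2}).
\end{equation}
The first term is \eqref{lead}, and the second is
\begin{equation}
\mathcal F_{1/2}=\pi\sum_\pm\bigg[\frac{\kappa\mp1}2B_\pm\sqrt{N_\pm}+\frac{(\kappa^2-1)(\kappa\pm1)N_\mp}{32\sqrt{N_\pm}}\bigg]-\pi\kappa B\sqrt N .
\end{equation}
The phase is
\begin{equation}\label{phase}
\arg W^{A_m}_{1/6}=\frac\pi4\Big[(\kappa^2-1)\big(\sqrt{N_+N_-}-N\big)+\Big(1+\frac1{\kappa^2}\Big)m\Big]+O(1).
\end{equation}

Let us compare with \cite{CLP}. Expanding the coefficients at large $k$, we find
\begin{equation}\label{largek}
\begin{aligned}
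\mathcal F_{3/2}&=\pi N\sqrt{2\lambda}\,f(1-f)+\frac\pi{12}(2\lambda)^{3/2}f^2(9+2f-3f^2)+O(N^{3/2}k^{-5/2}),\\
\mathcal F_{1/2}&=\frac{\pi N}{\sqrt{2\lambda}}\Big[\frac1{12}-\frac5{24}f(1-f)\Big]+O(N^{1/2}k^{-1/2}).
\end{aligned}
\end{equation}
In the same limit the logarithm in \eqref{expand} becomes $\frac14\ln(2\lambda/N^2)$, and the extensive part of \eqref{phase} becomes $\frac\pi2Nf(1-f)$. Together with the first term of \eqref{largek}, these reproduce the D6-brane exponent, the phase and the logarithm of \cite{CLP}.

The second term of $\mathcal F_{3/2}$ is the first effect of backreaction. In 't~Hooft counting it is of order $N^0$, like the logarithm, but it is much larger at strong coupling. At fixed $k$ it is of the same order in $N$ as the probe term.

The probe formula fails for every finite $k>2$. As $f\to1$ it vanishes, whereas \eqref{lead} tends to $\frac{2\pi}3N^{3/2}\kappa^{-3}$. This limiting value can be checked independently. For $m=N$ the insertion $e^{\sum\mu_i}$ is an imaginary Fayet--Iliopoulos term. The known free energy of the deformed theory \cite{Nosaka} is then $\frac{\pi\sqrt{2k}}3N^{3/2}(1-4/k^2)$, which gives the same value.

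A second check concerns the subleading terms. The planar density of \cite{CLP} near its right end is
\[
N\rho=\frac k{4\pi^2}\big[\mu_*-i\pi+\ln(1-e^{\mu-\mu_*})\big],\qquad \mu_*=\pi\sqrt{2\lambda-\tfrac1{12}}+\frac{i\pi}2 .
\]
If one keeps the logarithm and extremizes $N\int\rho\ln(1+te^\mu)d\mu-m\ln t$ over $t$, the probe exponent at large $\lambda$ is
\[
\mu_*\Big[m-\frac{(m+k/24)^2}{N+k/12}\Big]+\frac k{24}(\mu_*-i\pi)+\frac{k\,\zeta(3)}{4\pi^2}.
\]
Its real part of order $N/\sqrt\lambda$ agrees with the second line of \eqref{largek}. Its last term agrees with the large $k$ limit of $\mathcal A$, which follows from $A(k)\simeq-\zeta(3)k^2/8\pi^2$.

\section{Conclusions}\label{sec:concl}

We have obtained the complete $1/N$ expansion, at fixed level, of $1/6$ supersymmetric Wilson loops whose columns have lengths of order $N$, with a bound on the remainder. For the antisymmetric representation the expansion sums to \eqref{main}. The probe result of \cite{CLP} is its large $k$ limit. The exponent \eqref{lead} is a prediction for the action of a backreacted eleven-dimensional solution, and the second term of $\mathcal F_{3/2}$ in \eqref{largek} should be included in comparisons with D6-brane fluctuations \cite{MPR}.

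Several cases are not covered. Our estimates are not uniform in $k$, so \eqref{largek} is an expansion of the fixed $k$ coefficients, and we have not controlled the limit of fixed $\lambda$. We have not treated columns whose lengths differ by $o(N)$, although \eqref{exact} and \eqref{parseval} offer a starting point. Symmetric representations with $m\ge k/2$ need a definition that goes beyond the convergent matrix integral. Finally, the exponentially small terms are all contained in \eqref{exact}, and it would be interesting to match them with M2-brane instantons.

\appendix

\section{A note on the ends of the cylinder}\label{app:ends}

We verify that the matrix \eqref{U} is bounded as $u\to+\infty$. The other end follows from the reflection $y\to-y$, which exchanges the two columns of $U$ and preserves the bound $F=O(e^{\ell|u|})$ used here.

Choose $\gamma_2$ to coincide with $\Gamma_\dn$ at large $u$. By construction, $\phi$ is bounded at heights in $[-\pi-\eta,\pi-\eta]$, and $\chi$ is bounded at heights in $[\pi-2\eta,3\pi-2\eta]$. By \eqref{Phiasy}, $U_2$ is a bounded multiple of $\phi(y-2\pi i)$, with $y$ at height in $[\pi-\eta,3\pi-\eta]$. Hence $U_2$ is bounded.

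Similarly, $U_1$ is a bounded multiple of
\[
\frac{\phi(y)}{w_2(y)}=\frac{\phi(y-2\pi i)}{w_2(y)}-\chi(y),
\]
with $y$ at height in $[\pi+\eta,3\pi+\eta]$, where $1/w_2$ decays. Both terms are bounded up to height $3\pi-2\eta$.

For the remaining heights write $y=v+2\pi i$, with $v$ at height in $[\pi-2\eta,\pi+\eta]$. The second relation in \eqref{phichi} gives $\phi(v)=O(1+|w_2(v)|)$. Since $w_2(v)/w_2(y)=e^{-kv}$, the first term is bounded. The second is $\chi(y)=\chi(v)-w_1(v)\phi(v)$. It is bounded because $w_1(v)$ and $w_1(v)w_2(v)=e^{i\pi k/4}F(v)e^{-kv/2}$ both decay.

\section{A note on the remainder determinant}\label{app:tau}

Here we prove \eqref{taubounds}. We first estimate $E$, and then choose the contours.

If $V$ is replaced by $V_0$, then up to an irrelevant constant $E=e^{-ky/2}\prod_jE_{s_j}(y-y_j)$. The function $E_s$ is built from $q=\ln2\cosh(sy/2)$ and does not depend on $N$. It can be written as
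\[
E_s=2\cosh(sy/2)\,e^{2\Phi_q(y)}=\frac{e^{2\Phi_q(y+2\pi i)}}{2\cosh(sy/2)} .
\]
So it has a simple zero at $i\pi/s$ and a simple pole at $-i\pi/s$. It is holomorphic and nonzero away from the two half-lines of the imaginary axis that start at these points. As in \eqref{Phiasy}, $\ln E_s=\mp isy^2/4\pi+O(1)$ for $u\to\pm\infty$ at bounded height.

Restoring $V$ multiplies $E$ by $1+O(e^{-c\sqrt N})$. This follows from \eqref{VV0} and \eqref{cauchy}, with $\Gamma$ the midline of the strip constructed below. On that strip we therefore have
\begin{equation}\label{Ebound}
|E|^{\pm1}\lesssim\frac{e^{\pm G(u,h)/\pi}}{d(y)},\qquad G(u,h)=\frac12\sum_is_i|u-u_i|(h-\theta_i)-\frac{\pi ku}2 ,
\end{equation}
where $d(y)$ is the distance to the nearest point $y_j\pm i\pi/s_j$, capped at $1$. Note that $\partial_hG=\sigma(u)$.

Put $\Delta_j=G(u_j,\theta_j)$. Differentiating \eqref{Q} gives $\partial Q/\partial\theta_j=s_j\Delta_j/2\pi^2$. Since $Q$ is invariant under a common shift of the angles, all $\Delta_j$ vanish at $\theta^*$. For $i\ne j$, the shift with $n_i=1$ and $n_j=-1$ changes $Q$ by
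\begin{equation}\label{vor}
\frac{\Delta_i-\Delta_j}\pi+\frac{\sigma_i}{s_i}+\frac{\sigma_j}{s_j}+|u_i-u_j| ,
\end{equation}
and this is nonnegative on $\mathcal V$. Define
\[
\omega(u)=\min_i\Big(\frac{\Delta_i}\pi+\frac{\sigma_i}{s_i}+|u-u_i|\Big)
\]
on $[u_0,u_{\ell+1}]$, and extend it by constants. It has Lipschitz constant $1$, and \eqref{vor} implies $|\omega(u_j)-\Delta_j/\pi|\le\sigma_j/s_j$.

Let $h_*(u)$ solve $G(u,h_*)=\pi\omega(u)$. Then $h_*$ is bounded, has slope $O(N^{-1/2})$, and tends to $\pm\pi$ at the ends. It also satisfies $|h_*(u_j)-\theta_j|\le\pi/s_j$. Taking $\eta<\pi/(4\max s_j)$, we give $\Gamma_\up$ and $\Gamma_\dn$ the heights
\begin{align*}
h_\up&=\min\Big\{h_*+\eta,\ \min_j\big(\theta_j+\tfrac\pi{s_j}-N^{-1/2}+|u-u_j|\big)\Big\},\\
h_\dn&=\max\Big\{h_*-\eta,\ \max_j\big(\theta_j-\tfrac\pi{s_j}+N^{-1/2}-|u-u_j|\big)\Big\}.
\end{align*}
These are the curves $h_*\pm\eta$, dented where necessary to avoid the zeros of $V_0$. Near each $u_j$ at most one of them is dented, so for large $N$ they stay at least $\eta/2$ apart in height. The strip between them is admissible by \eqref{VV0}.

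The kernel in \eqref{HS} obeys $|2\sinh\frac{y-\tilde y}2|^{-2}\lesssim e^{-|u-\tilde u|}\le e^{\omega(\tilde u)-\omega(u)}$. Combining this with \eqref{Ebound} gives
\begin{equation}
\|K\|^2\lesssim\int\frac{e^{-(h_*-h_\dn)\sigma/\pi}}{d}\,du\;\int\frac{e^{-(h_\up-h_*)\sigma/\pi}}{d}\,du .
\end{equation}
Away from the dents each integral is $O(e^{-c\sqrt N})$, since $\sigma\asymp\sqrt N+|u|$ and $d\gtrsim N^{-1/2}$. On a dent at $u_j$, with $x=|u-u_j|$, the height difference in the exponent is at least $x/2-N^{-1/2}$, and $d\gtrsim x+N^{-1/2}$. The dent therefore contributes at most a constant times
\[
\int_0^\infty\frac{e^{-c\sqrt Nx}}{x+N^{-1/2}}\,dx=O(1).
\]
By \eqref{HS}, this proves the first bound in \eqref{taubounds}.

Near $\theta^*$ we take $\omega=0$ instead. Then $h_*(u_j)-\theta_j=-\Delta_j/\sigma_j=O(|\theta-\theta^*|)$, so on a small fixed ball there are no dents. Hence $\|K\|^2=O(e^{-c\sqrt N})$ there, which proves the second bound.

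\end{document}
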